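\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\La}{\mathcal{L}_a}
\newcommand{\Lb}{\mathcal{L}_b}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Weights for Schr\"odinger operators with inverse-square potentials]
{A characterization of the weighted estimates for powers of Schr\"odinger operators with inverse-square potentials}
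\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La=-\Delta+a|x|^{-2}$ on $\Rd$, $d\ge2$. We determine all weights $w$ for which $\Lb^{s/2}\La^{-s/2}$ is bounded on $L^p_w$. The result holds for $1\le p\le\infty$, for any two couplings including the critical one, and for every order $s>0$ at which the Riesz potential $\La^{-s/2}$ converges. Nothing is assumed about $w$ in advance. The proof shows that the operator is the identity plus a weakly singular integral whose kernel has one sign near the diagonal. We also obtain a criterion, valid for all $s>0$, for the corresponding inequality on test functions supported away from the origin.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the operators
\[
\La=-\Delta+\frac{a}{|x|^2},\qquad a\ge-\Big(\frac{d-2}{2}\Big)^2,
\]
on $\Rd$, $d\ge 2$, realized as Friedrichs extensions from $\cD:=C_c^\infty(\Rd\setminus\{0\})$. We fix two such couplings $a\ne b$, and for $\ell=0,1,2,\dots$ we put
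\[
\nu_\ell(a)=\sqrt{\big(\ell+\tfrac{d-2}{2}\big)^2+a},\qquad
\sigma_\ell=\tfrac{d-2}{2}-\nu_\ell(a),\qquad
\tau_\ell=\tfrac{d-2}{2}-\nu_\ell(b).
\]
We abbreviate $\sigma=\sigma_0$ and $\tau=\tau_0$. The question is for which weights
\begin{equation}\label{eq-main}
\|\Lb^{s/2}f\|_{L^p_w}\lesssim\|\La^{s/2}f\|_{L^p_w}.
\end{equation}
The cases $b=0$ and $a=0$ are the two halves of the equivalence between adapted and classical Sobolev norms, which is a basic tool for dispersive equations with inverse-square potentials.

For $w=1$ and $1<p<\infty$ these two cases have been studied closely. Hassell and Lin \cite{HL} found the range of $p$ for the Riesz transform, and Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} treated $0<s<2$. Miao, Su and Zheng \cite{MSZ} enlarged the range of $p$ and reached $d\geq2$ and $s<d-2\sigma$. He \cite{He} obtained the exact range of the reverse Riesz inequality on metric cones. For related operators see \cite{FMS,BM}.

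The weighted problem was taken up by Bui, D'Ancona, Duong, Li and Ly \cite[Theorem 1.1]{BDDLL}. For $d\ge3$ and $0<s<2$ they proved $\|(-\Delta)^{s/2}f\|_{L^p_w}\lesssim\|\La^{s/2}f\|_{L^p_w}$ under the sufficient condition
\begin{equation}\label{eq-old}
r_1<p<r_2,\qquad w\in A_{p/r_1}\cap RH_{(r_2/p)'},
\end{equation}
where $d/r_1=d\wedge(d-\sigma)$ and $d/r_2=0\vee(s+\sigma)$. They proved the opposite inequality under the same condition with $d/r_2=s\vee\sigma$. A question they raised on smoothing estimates was answered by Mizutani \cite{Mi}. More recently, Liu, Yu and Zhou \cite{LYZ} determined the admissible power weights for $\La^{-s/2}$ itself when $a<0$. To our knowledge, the weights for \eqref{eq-main} have not been characterized. This is what we do here.

By a \emph{weight} we mean any measurable $w$ with $0<w<\infty$ a.e. We set $\|f\|_{L^p_w}=\|vf\|_{L^p(\Rd)}$, where $v=w^{1/p}$ if $p<\infty$ and $v=w$ if $p=\infty$. Two features of $w$ matter. The first is local. Let $\Phi(\rho)=1\vee\rho^{2-d}$ if $d\ge3$ and $\Phi(\rho)=1\vee\log(1/\rho)$ if $d=2$. We write $w\in\cS_p$ if the local Newtonian potential
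\[
\cI g(x)=\frac1{|x|^d}\int_{|x-y|<|x|/2}\Phi\Big(\frac{|x-y|}{|x|}\Big)g(y)\,dy
\]
is bounded on $L^p_w$. This class does not depend on $a,b,s$. It contains $A_p$ and is stable under multiplication by powers of $|x|$. Proposition \ref{prop-Sp} describes it by testing conditions.

The second feature is the growth of $w$ on the annuli $E_j=\{e^j\le|x|<e^{j+1}\}$, $j\in\mathbb Z$. For $w\in\cS_p$ let $W_j=\|\chi_{E_j}\|_{L^p_w}$ and
\begin{align*}
\theta_-&=\sup\{c:\ W_k\gtrsim e^{c(k-j)}W_j\ \text{ for all }k\ge j\},\\
\theta_+&=\inf\{c:\ W_k\lesssim e^{c(k-j)}W_j\ \text{ for all }k\ge j\}.
\end{align*}
These indices are finite by Lemma \ref{lem-Sp}. For $v=|x|^\gamma$ both equal $\gamma+d/p$.

The operators enter through the meromorphic functions
\begin{equation}\label{eq-symbol}
m^s_{a,\ell}(z)=2^s\,
\frac{\Gamma\big(\frac{z-\sigma_\ell}{2}\big)\,\Gamma\big(\frac{d+s-\sigma_\ell-z}{2}\big)}
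{\Gamma\big(\frac{z-s-\sigma_\ell}{2}\big)\,\Gamma\big(\frac{d-\sigma_\ell-z}{2}\big)},
\qquad M_\ell=\frac{m^s_{b,\ell}}{m^s_{a,\ell}},
\end{equation}
where $m^s_{b,\ell}$ has $\tau_\ell$ in place of $\sigma_\ell$. Let $\cP$ be the set of points that are poles of some $M_\ell$. It is a locally finite subset of $\R$, symmetric about $z_0:=(d+s)/2$.

Finally, $\La^{-s/2}=\Gamma(s/2)^{-1}\int_0^\infty y^{s/2-1}e^{-y\La}\,dy$ denotes the Riesz potential. Its kernel is nonnegative, and is finite off the diagonal exactly when $s<d-2\sigma$. We understand $\Lb^{s/2}f$ as the distribution $\phi\mapsto\int f\,\Lb^{s/2}\phi\,dx$ on $\Rd\setminus\{0\}$. This agrees with the spectral definition on $\Dom(\Lb^{s/2})$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $d\ge2$, $a\neq b$, $0<s<d-2\sigma$ and $1\le p\le\infty$. Let $\alpha$ be the largest point of $\cP$ below $z_0$. For an arbitrary weight $w$ the following are equivalent.
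\begin{enumerate}[{\rm(a)}]
\item $\Lb^{s/2}\La^{-s/2}$ is bounded on $L^p_w$, that is, $\|\Lb^{s/2}\La^{-s/2}g\|_{L^p_w}\lesssim\|g\|_{L^p_w}$ for all bounded $g$ with compact support in $\Rd\setminus\{0\}$.
\item $w\in\cS_p$ and $\alpha<\theta_-\le\theta_+<d+s-\alpha$.
\end{enumerate}
When they hold, \eqref{eq-main} holds for every $f\in\Dom(\La^{s/2})$. Moreover,
\[
\alpha=\tau\vee(s+\sigma)
\]
outside the three cases listed in \eqref{eq-exc}, and in particular whenever $s<2$ or $b>a$.
\end{thm}

Taking one coupling equal to zero gives the optimal form of \cite[Theorem 1.1]{BDDLL}.

\begin{cor}\label{cor-main}
Let $d\ge2$, $a\ne0$, $0<s<2$, $1\le p\le\infty$, and let $w$ be any weight. Then $(-\Delta)^{s/2}\La^{-s/2}$ is bounded on $L^p_w$ if and only if
\[
w\in\cS_p\quad\text{and}\quad 0\vee(s+\sigma)<\theta_-\le\theta_+<(d+s)\wedge(d-\sigma),
\]
and $\La^{s/2}(-\Delta)^{-s/2}$ is bounded on $L^p_w$ if and only if
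\[
w\in\cS_p\quad\text{and}\quad s\vee\sigma<\theta_-\le\theta_+<d\wedge(d+s-\sigma).
\]
\end{cor}

We compare these statements with the earlier ones.
\begin{enumerate}[{\rm(i)}]
\item Under \eqref{eq-old} we have $w\in A_p\subset\cS_p$ and $W_j^p\sim w(B(0,e^j))$. The standard growth bounds for $A_q$ and $RH_q$ weights, and the self-improvement of these classes, give $d/r_2<\theta_-\le\theta_+<d/r_1$. Hence \cite[Theorem 1.1]{BDDLL} is a special case.
\item Condition \eqref{eq-old} is far from necessary. For $p=2$, the weight $w=(|x_1|/|x|)^{(\sgn x_1)/2}$ is not even doubling. Yet it satisfies Proposition \ref{prop-Sp}(i) with $\gamma=1/2$ and has $\theta_\pm=d/2$, so it is admissible exactly when $w=1$ is.
\item For $w=1$, $1<p<\infty$ and $ab=0$, the implication (b)$\Rightarrow$(a) recovers the bounds of positive order in \cite{MSZ}. Negative orders are covered by duality, since $\Lb^{-s/2}\La^{s/2}$ is the transpose of $\La^{s/2}\Lb^{-s/2}$.
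\item The endpoints $p=1,\infty$ are included. For instance, in Corollary \ref{cor-main} the operator $(-\Delta)^{s/2}\La^{-s/2}$ is bounded on $L^1$ if and only if $a>0$. An $L^1$ bound of this kind, for $s=1$ and another class of nonnegative potentials, appears in \cite{DZ}.
\end{enumerate}

One can also ask for \eqref{eq-main} on $\cD$ only. This makes sense for every $s>0$, and the indices may then lie beyond some of the poles. For $\zeta\in\R$ put $u_j=e^{-\zeta j}W_j$. We say that $w$ satisfies $(H_\zeta)$ if there is $n\in\N$ such that
\[
4u_j\le u_{j-n}\vee u_{j+n}\qquad\text{for all }j\in\mathbb Z .
\]
This holds if $\zeta\notin[\theta_-,\theta_+]$. It fails if $\zeta=\theta_-=\theta_+$, because iterating it shows that $u_{kn}$ or $u_{-kn}$ grows at least like $4^k$.

\begin{thm}\label{thm-test}
Let $d\ge2$, $a\ne b$, $s>0$, $1\le p\le\infty$ and $w\in\cS_p$.
\begin{enumerate}[{\rm(a)}]
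\item Suppose that $s\notin2\N$ and $\sigma<\theta_-\le\theta_+<d+s-\sigma$. Then \eqref{eq-main} holds for all $f\in\cD$ if and only if $\tau<\theta_-\le\theta_+<d+s-\tau$ and $(H_\zeta)$ holds for every $\zeta\in\cP$.
\item Suppose that $s\in2\N$. Then \eqref{eq-main} holds for all $f\in\cD$ if and only if $(H_\zeta)$ holds for every $\zeta\in\cP$.
\end{enumerate}
\end{thm}

\begin{rem}
In Theorem \ref{thm-test}, unlike Theorem \ref{thm-main}, membership in $\cS_p$ is assumed and is not claimed to be necessary. The assumption on the indices in (a) makes the right side of \eqref{eq-main} finite. For $v=|x|^\gamma$ the conditions $(H_\zeta)$ reduce to $\gamma+d/p\notin\cP$. Thus for $a>0$ and \emph{every} $s>0$, the equivalence $\|\La^{s/2}f\|_{L^p}\sim\|(-\Delta)^{s/2}f\|_{L^p}$ holds on $\cD$ for all but finitely many $p\in[1,\infty)$. Discrete exceptional sets of this type are known for Rellich inequalities \cite{MSS}, and the value $p=d$ excluded in \cite{He} is another instance.
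\end{rem}

The proofs do not use the square functions of \cite{KMVZZ,BDDLL}. We start from the fact, exploited in \cite{PST,BPST,MSZ}, that $\La^{s/2}$ acts on each space of spherical harmonics as a Mellin multiplier. The difficulty is to sum over the harmonics. Our main observation is that, once finitely many harmonics are removed, the \emph{logarithm} of $\Lb^{s/2}\La^{-s/2}$ has an explicit kernel, built from Green functions of the cylinder $\R\times\mathbb S^{d-1}$; see \eqref{eq-q}. Exponentiating it gives the size and sign of the kernel near the diagonal, and residues give its behaviour elsewhere. The weighted problem then splits into a local part and two Hardy operators, as in the theory of Hankel transplantation \cite{NS}.

Section 2 treats the class $\cS_p$ and convolution operators on the cylinder. Section 3 contains the kernel estimates. In Section 4 we prove a weighted Hardy inequality and then the two theorems.

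We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the variables and functions being estimated, and $A\sim B$ if also $B\lesssim A$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, $p'$ is the exponent dual to $p$, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\section{Preliminaries}

\subsection{The class $\cS_p$}
We identify $\Rd\setminus\{0\}$ with the cylinder $\R\times\mathbb S^{d-1}$ by $x=e^t\omega$, and functions of $t$ with radial functions. Let $d\mu=dt\,d\omega=|x|^{-d}dx$, and let $\rho(x,y)$ be the geodesic distance on the cylinder. When $\rho(x,y)$ is bounded, $|x|\sim|y|$ and $\rho(x,y)\sim|x-y|/|x|$. Put
\[
\cI_Rg(x)=\int_{\rho(x,y)<R}\Phi(\rho(x,y))g(y)\,d\mu(y),\qquad
[g]_q=\big\|\big(W_j\|g\|_{L^q(E_j,\mu)}\big)_j\big\|_{\ell^p}.
\]
Inequalities between positive operators refer to their kernels.

\begin{lem}\label{lem-Sp}
For each $R>0$, $w\in\cS_p$ if and only if $\cI_R$ is bounded on $L^p_w$. In that case $0<W_j<\infty$, $W_j\sim W_{j+1}$, and
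\begin{equation}\label{eq-sandwich}
[g]_1\lesssim\|g\|_{L^p_w}\le[g]_\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $0<r<R$ and let $n>3R/r$ be an integer. Two points at distance less than $R$ are joined by a chain of $n$ steps of length less than $r/3$. Integrating over the balls of radius $r/3$ about the intermediate points, we see that the kernel of $\cI_r^n$ is bounded below on $\{\rho<R\}$. Hence $\cI_r\le\cI_R\lesssim\cI_r+\cI_r^n$. Also $\cI_r\lesssim\cI\lesssim\cI_R$ for small $r$ and large $R$. This proves the first claim.

On $E_{j-1}\cup E_j\cup E_{j+1}$ we have $\cI_4(|g|\chi_{E_j})\ge\|g\|_{L^1(E_j,\mu)}$. Therefore
\[
W_k\|g\|_{L^1(E_j,\mu)}\lesssim\|g\chi_{E_j}\|_{L^p_w},\qquad|k-j|\le1 .
\]
A choice of $g$ with $0<\|g\chi_{E_j}\|_{L^p_w}<\infty$ shows that $W_j<\infty$, and $g=1$ gives $W_j\sim W_{j+1}$. The case $k=j$ gives the first inequality in \eqref{eq-sandwich}. The second is immediate.
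\end{proof}

The next proposition makes the condition $w\in\cS_p$ checkable; it is not needed in the proofs of the theorems. For a cube $Q$ let
\[
\delta_Q=\frac{\operatorname{diam}Q}{\operatorname{dist}(Q,0)},\qquad
A(Q)=\frac{\|v\chi_Q\|_{L^p}\|v^{-1}\chi_Q\|_{L^{p'}}}{|Q|},
\]
and call $Q$ \emph{small} if $\delta_Q\le1/4$. Part (iii) is a local form of Sawyer's testing conditions \cite{Sa}.

\begin{prop}\label{prop-Sp}
\begin{enumerate}[{\rm(i)}]
\item If $A(Q)\lesssim\delta_Q^{-\gamma}$ for some $\gamma<2$ and all small $Q$, then $w\in\cS_p$. Conversely, every $w\in\cS_p$ satisfies this bound with $\gamma=2$.
\item $w\in\cS_1$ if and only if $\cI w\lesssim w$, and $w\in\cS_\infty$ if and only if $\cI(1/w)\lesssim1/w$.
\item Let $1<p<\infty$ and $w'=w^{1-p'}$. Then $w\in\cS_p$ if and only if, for all small $Q$,
\[
\int_Q\big(\cI(w'\chi_Q)\big)^pw\lesssim w'(Q)<\infty,\qquad
\int_Q\big(\cI(w\chi_Q)\big)^{p'}w'\lesssim w(Q)<\infty .
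\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $3^d$ dyadic grids such that every cube lies in a cube of comparable size from one of them. For each grid $\mathscr D$ let
\[
T_{\mathscr D}g=\sum_{Q\in\mathscr D\text{ small}}\frac{\delta_Q^2}{|Q|}\,\chi_Q\int_Qg .
\]
Summing over scales gives $\cI_r\lesssim\sum_{\mathscr D}T_{\mathscr D}\lesssim\cI$ for small $r$.

The averaging operator over $Q$ has norm $A(Q)$ on $L^p_w$, and the small cubes of a grid with $\delta_Q\sim2^{-m}$ have bounded overlap. So the hypothesis of (i) gives $\|T_{\mathscr D}\|\lesssim\sum_{m\geq 0}2^{-m(2-\gamma)}$. The converse holds because $\delta_Q^2$ times the averaging operator is dominated by $C\cI$.

The transpose of $\cI$ also lies between multiples of $\cI_r$ and $\cI_R$, so it is bounded on $L^p_w$ exactly when $\cI$ is. This gives (ii) and, together with (i), the necessity in (iii).

For the sufficiency we use the following theorem \cite{LSU,Tr}. Let $\lambda_Q\ge0$ and $T_Qg=\sum_{Q'\subset Q}\lambda_{Q'}\chi_{Q'}\int_{Q'}g$, the sum being over dyadic cubes. If $\int(T_Qw')^pw\le Cw'(Q)<\infty$ and $\int(T_Qw)^{p'}w'\le Cw(Q)<\infty$ for all dyadic $Q\subset Q_0$, then the norm of $T_{Q_0}$ on $L^p_w$ is bounded in terms of $C$, $p$ and $d$. We apply this to each of the maximal small cubes $Q_0\in\mathscr D$, which are disjoint.
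\end{proof}

\subsection{Two lemmas on convolution operators}
A \emph{zonal kernel} is a function $K(t,\omega,\omega')$ that depends only on $t$ and $\omega\cdot\omega'$. It acts by
\[
K*g(t,\omega)=\int K(t-t',\omega,\omega')g(t',\omega')\,dt'd\omega' .
\]
In estimates for $K$, $\rho$ stands for the distance between $(t,\omega)$ and $(0,\omega')$.

\begin{lem}\label{lem-conv}
Let $w\in\cS_p$, $c_-<\theta_-\le\theta_+<c_+$ and $\psi(t)=e^{-c_-t}\wedge e^{-c_+t}$.
\begin{enumerate}[{\rm(i)}]
\item If $|K|\lesssim\psi(t)$, then $[K*g]_\infty\lesssim[g]_1$.
\item If $|K|\lesssim\Phi(\rho)\psi(t)$, then $\|K*g\|_{L^p_w}\lesssim\|g\|_{L^p_w}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of the indices there is $\epsilon>0$ with
\begin{equation}\label{eq-young}
W_k\,\psi(k-j)\lesssim e^{-\epsilon|k-j|}W_j,\qquad j,k\in\mathbb Z.
\end{equation}
Young's inequality on $\mathbb Z$ gives (i). In (ii), the part $\rho<1$ is dominated by $\cI_1$, and the rest is covered by (i) and \eqref{eq-sandwich}.
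\end{proof}

The second lemma is a converse. Its proof passes through Muckenhoupt's condition for Hardy's inequality \cite{Mu}.

\begin{lem}\label{lem-index}
Let $w\in\cS_p$, let $Y\ne0$ be a spherical harmonic, and let $h:\R\to\R$ be continuous. Suppose that
\[
\Big\|\sum_j\gamma_jh(t-j)Y(\omega)\Big\|_{L^p_w}\lesssim\|(W_j\gamma_j)\|_{\ell^p}
\]
for all finitely supported sequences $\gamma_j\ge0$. If $\liminf_{t\to+\infty}e^{\zeta t}|h(t)|>0$, then $\theta_+<\zeta$. If $\liminf_{t\to-\infty}e^{\zeta t}|h(t)|>0$, then $\theta_->\zeta$.
\end{lem}

\begin{proof}
The two statements are exchanged by $t\mapsto-t$, so we prove the first. We may assume that $h(t)\gtrsim e^{-\zeta t}$ for $t\ge n_0$, where $n_0\in\N$. If $\gamma_j=0$ for $j>m$, then $\sum_j\gamma_jh(t-j)\gtrsim e^{-\zeta k}\sum_je^{\zeta j}\gamma_j$ on $E_k$ for all $k\ge m+n_0$. Put $u_j=e^{-\zeta j}W_j$. Using \eqref{eq-sandwich} and $u_k\sim u_{k+n_0}$, and optimizing over $(\gamma_j)$, we obtain
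\[
\|(u_k)_{k\ge m}\|_{\ell^p}\,\|(u_j^{-1})_{j\le m}\|_{\ell^{p'}}\lesssim1,\qquad m\in\mathbb Z .
\]
If $p<\infty$, then $U_m=\sum_{k\ge m}u_k^p$ satisfies $U_m\sim u_m^p=U_m-U_{m+1}$. Hence $U_{m+1}\le\delta U_m$ for a fixed $\delta<1$. If $p=\infty$, then $U_m=\sum_{j\le m}u_j^{-1}$ satisfies $U_m\sim u_m^{-1}=U_m-U_{m-1}$, so $U_{m-1}\le\delta U_m$. In both cases there is $\epsilon>0$ with $u_{m+n}\lesssim e^{-\epsilon n}u_m$ for all $n\ge0$. Thus $\theta_+\le\zeta-\epsilon$.
\end{proof}

\section{Kernel estimates}

Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$. Its kernel satisfies $|\Pi_\ell(\omega,\omega')|\lesssim(1+\ell)^{d-2}$. The Mellin transform is
\[
\widehat f(z)=\int_\R e^{zt}f(t,\cdot)\,dt=\int_0^\infty r^{z-1}f(r\,\cdot)\,dr .
\]
For a zonal kernel $K$ and a harmonic $Y$ of degree $\ell$, the Funk--Hecke formula gives $K*(F(t)Y)=(K_\ell*F)Y$ with a function $K_\ell(t)$. Suppose that $e^{ct}K$ is integrable in $(t,\omega)$. We then call the functions $\widehat{K_\ell}$ on the line $\Re z=c$ the \emph{symbols} of $K$. They determine $K$, and they multiply under composition.

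The following formula is known (see \cite{PST,BPST,MSZ}). We prove it in the form we need.

\begin{lem}\label{lem-mellin}
Let $\lambda>2\sigma-d$, $\sigma<c<d+\lambda-\sigma$ and $\phi\in\cD$. Then $|\La^{\lambda/2}\phi(x)|\le C_{\phi,c}|x|^{-c}$ and
\begin{equation}\label{eq-mellin}
\Pi_\ell\,\widehat{\La^{\lambda/2}\phi}(z)=m^\lambda_{a,\ell}(z)\,\Pi_\ell\widehat\phi(z-\lambda),\qquad\Re z=c .
\end{equation}
If $\lambda\in2\N$, this holds for all real $c$.
\end{lem}

\begin{proof}
First let $\phi=F(r)Y(\omega)$ with $Y$ of degree $\ell$, and write $\nu=\nu_\ell(a)$. The Hankel transform
\[
\mathcal HF(\xi)=\int_0^\infty(r\xi)^{1-d/2}J_\nu(r\xi)F(r)r^{d-1}dr
\]
is a unitary involution that turns $\La$ into multiplication by $\xi^2$ on this sector. The function $\mathcal HF$ is $O(\xi^{-\sigma_\ell})$ at zero and decreases rapidly at infinity. Hence $\La^{\lambda/2}\phi=\mathcal H(\xi^\lambda\mathcal HF)Y$, where for $\lambda<0$ we use Fubini's theorem and $\lambda>2\sigma_\ell-d$. Weber's integral \cite[\S13.24]{Wa}
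\[
\Lambda(z):=\int_0^\infty r^{z-d/2}J_\nu(r)\,dr=2^{z-d/2}\frac{\Gamma(\frac{z-\sigma_\ell}2)}{\Gamma(\frac{d-\sigma_\ell-z}2)}
\]
converges absolutely for $\sigma_\ell<\Re z<\frac{d-1}2$. So $\widehat{\mathcal HF}(z)=\Lambda(z)\widehat F(d-z)$ there, and by analytic continuation for $\Re z>\sigma_\ell$. For $\Re z$ slightly larger than $\sigma_\ell$, Fubini's theorem now shows that the Mellin transform of $\mathcal H(\xi^\lambda\mathcal HF)$ is
\[
\Lambda(z)\Lambda(d+\lambda-z)\widehat F(z-\lambda)=m^\lambda_{a,\ell}(z)\widehat F(z-\lambda).
\]
The function $m^\lambda_{a,\ell}$ is holomorphic for $\sigma_\ell<\Re z<d+\lambda-\sigma_\ell$. By Stirling's formula it is bounded by a fixed polynomial in $\ell$ and $|z|$, as long as $z$ stays a fixed distance inside this strip. We invert the transform and move the contour to obtain
\[
\La^{\lambda/2}\phi=\sum_\ell\frac1{2\pi i}\int_{\Re z=c}r^{-z}m^\lambda_{a,\ell}(z)\,\Pi_\ell\widehat\phi(z-\lambda)\,dz
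\]
whenever $\phi$ contains finitely many harmonics.

For general $\phi$, the partial sums of $\sum_\ell\Pi_\ell\phi$ converge in $\cD$, and $\Pi_\ell\widehat\phi$ decreases rapidly in $\ell$ and $\Im z$. So the right side passes to the limit. The left side converges in $L^2$ if $\lambda\ge0$. If $\lambda<0$ it converges pointwise, by positivity and comparison with a radial test function. Both claims follow. If $\lambda\in2\N$, then $m^\lambda_{a,\ell}$ is a polynomial and $c$ is unrestricted.
\end{proof}

\begin{lem}\label{lem-poles}
Let $s>0$. The set $\cP$ is real, locally finite, unbounded and symmetric about $z_0$. If $s\notin2\N$, then $m^s_{b,0}$ has simple poles at $\tau$ and $d+s-\tau$. If $s<d-2\sigma$, then $z_0\notin\cP$ and $\alpha\le\tau\vee(s+\sigma)$, with equality unless
\begin{equation}\label{eq-exc}
\begin{gathered}
s\in2\N\ \text{ and }\ s<\tau-\sigma,\qquad\text{or}\qquad
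\tau-\sigma\in2\N\ \text{ and }\ \tau-\sigma<s,\\
\text{or}\qquad s+\sigma+\tau-d\in2\N_0 .
\end{gathered}
\end{equation}
Each of these three cases forces $s\ge2$ and $b<a$.
\end{lem}

\begin{proof}
The functions \eqref{eq-symbol} are invariant under $z\mapsto d+s-z$. The poles of $M_\ell$ lie in $(\tau_\ell-2\N_0)\cup(s+\sigma_\ell-2\N_0)$ or in the reflection of this set, and $\sigma_\ell,\tau_\ell$ decrease to $-\infty$. For large $\ell$ we have $0<|\sigma_\ell-\tau_\ell|<2$ and $s+\sigma_\ell+\tau_\ell<d$, so $s+\sigma_\ell$ is a pole of $M_\ell$. This proves the claims about $\cP$. At $z=\tau$, the function $m^s_{b,0}$ has a simple pole if $s\notin2\N$, and it is finite and nonzero if $s\in2\N$.

Let $s<d-2\sigma$. Then $\tau\vee(s+\sigma)<z_0$, so $z_0\notin\cP$ and $\alpha\le\tau\vee(s+\sigma)$. The function $m^s_{a,0}$ vanishes at $s+\sigma$, and it is finite and nonzero on $(s+\sigma,d-\sigma)$. Hence $\tau$ is a pole of $M_0$ if $\tau=s+\sigma$, and also if $\tau>s+\sigma$ and $s\notin2\N$. If $\tau<s+\sigma$, then $s+\sigma$ is a pole of $M_0$ unless $m^s_{b,0}(s+\sigma)=0$. That requires $\tau-\sigma\in2\N$ or $s+\sigma+\tau-d\in2\N_0$. The last assertion follows from $\sigma+\tau\le d-2$ and $s<d-2\sigma$, since $b<a$ means $\tau>\sigma$.
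\end{proof}

We come to the main estimate.

\begin{thm}\label{thm-kernel}
Let $s>0$ and $c\in\R\setminus\cP$. There is a real zonal kernel $K$, with $e^{ct}K$ integrable, whose symbols on $\Re z=c$ are $M_\ell-1$. It has the following properties.
\begin{enumerate}[{\rm(i)}]
\item There is $r>0$ such that $\sgn(b-a)K\sim\Phi(\rho)$ for $\rho<r$.
\item For every $N>|c|$ with $\pm N\notin\cP$,
\begin{equation}\label{eq-decomp}
K=K^\flat+\sum_{\ell,\zeta}R_{\ell,\zeta}(t)\Pi_\ell(\omega,\omega'),\qquad|K^\flat|\lesssim\Phi(\rho)e^{-N|t|}.
\end{equation}
The sum is finite and runs over the poles $\zeta\in(-N,N)$ of the functions $M_\ell$. Here
\[
R_{\ell,\zeta}(t)=e^{-\zeta t}P_{\ell,\zeta}(t)\chi_{\{(\zeta-c)t>0\}}
\]
with a nonzero real polynomial $P_{\ell,\zeta}$, and $\widehat{R_{\ell,\zeta}}$ is the principal part of $M_\ell$ at $\zeta$.
\end{enumerate}
\end{thm}

\begin{proof}
Since the symbols determine the kernel, we may construct $K$ for a given $N$. Fix an integer $n\ge N+z_0+s/2+1$. With $u=z-z_0$ we have
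\begin{equation}\label{eq-factor}
m^s_{a,\ell}(z)=2^s\,\Theta(\nu_\ell(a)+u)\,\Theta(\nu_\ell(a)-u),\qquad
\Theta(\xi)=\frac{\Gamma\big(\frac{\xi+1+s/2}2\big)}{\Gamma\big(\frac{\xi+1-s/2}2\big)} .
\end{equation}

\emph{Step 1: the logarithm of the high harmonics.}
The integral formula for $\Gamma'/\Gamma$ gives
\[
\frac{\Theta'(\xi)}{\Theta(\xi)}=\int_0^\infty e^{-\xi t}\,\frac{\sinh(st/2)}{\sinh t}\,dt,\qquad\Re\xi>\frac s2-1 .
\]
Let $\kappa$ be a coupling between $a$ and $b$. Then $\nu_\ell(\kappa)\ge\ell$ and, for $\ell\geq1$, $\partial_\kappa\nu_\ell=1/(2\nu_\ell)$. So for $\ell\ge n$ and $|\Re z|\le N$, the function $m^s_{\kappa,\ell}$ has no zeros or poles, and
\[
\frac{\partial_\kappa m^s_{\kappa,\ell}(z)}{m^s_{\kappa,\ell}(z)}
=\int_\R e^{ut}\,\frac{\sinh(st/2)}{\sinh t}\,\frac{e^{-\nu_\ell(\kappa)|t|}}{2\nu_\ell(\kappa)}\,dt .
\]
Define the zonal kernel
\begin{equation}\label{eq-q}
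q=e^{-z_0t}\,\frac{\sinh(st/2)}{\sinh t}\int_a^bG_\kappa\,d\kappa,\qquad
G_\kappa=\sum_{\ell\ge n}\frac{e^{-\nu_\ell(\kappa)|t|}}{2\nu_\ell(\kappa)}\,\Pi_\ell(\omega,\omega').
\end{equation}
The series converges absolutely for $t\ne0$. Integration in $\kappa$ shows that $M_\ell=\exp\widehat{q_\ell}$ for $\ell\ge n$ and $|\Re z|\le N$. Clearly $q_\ell=0$ for $\ell<n$.

\emph{Step 2: the size of $q$.}
For $|t|\ge1$ the series gives $|G_\kappa|\lesssim e^{-n|t|}$. For $|t|\le1$ we use
\[
\frac{e^{-\nu|t|}}{2\nu}=\int_0^\infty\frac{e^{-t^2/4y}}{\sqrt{4\pi y}}\,e^{-y\nu^2}dy,\qquad
\nu_\ell(\kappa)^2=\nu_0(\kappa)^2+\ell(\ell+d-2).
\]
The range $y\ge1$ contributes $O(1)$ to $G_\kappa$. Restoring the terms $\ell<n$ in the range $y\le1$ also costs $O(1)$. Hence
\[
G_\kappa=\int_0^1\frac{e^{-t^2/4y}}{\sqrt{4\pi y}}\,e^{-y\nu_0(\kappa)^2}p_y(\omega,\omega')\,dy+O(1),
\]
where $p_y$ is the heat kernel of $\mathbb S^{d-1}$. For $y\le1$ this kernel is bounded above and below by expressions of the form $Cy^{-(d-1)/2}\exp(-C'\operatorname{dist}(\omega,\omega')^2/y)$; see \cite{LY}. The integral is therefore comparable to $\Phi(\rho)$, uniformly in $\kappa$. By the choice of $n$ we conclude that
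\begin{equation}\label{eq-qbound}
|q|\lesssim\Phi(\rho)e^{-(N+1)|t|},\qquad
\sgn(b-a)\,q\ge C^{-1}\Phi(\rho)-C\quad\text{for }|t|\le1 .
\end{equation}

\emph{Step 3: exponentiation.}
Let $B=\Phi(\rho)e^{-|t|}$ and $\Psi(\rho)=1+(1\wedge\rho)\Phi(\rho)$. The composition of $\Phi(\rho)\chi_{\{\rho<1\}}$ with itself is supported in $\{\rho\le2\}$. It is $O(1)$ if $d\le3$, $O(1+|\log\rho|)$ if $d=4$, and $O(\rho^{4-d})$ if $d\ge5$. Since $B$ is integrable, it follows that $B*\Phi\lesssim\Psi$. As $\Psi\le2\Phi$, induction gives $B^{*m}\le C^m\Psi$ for $m\ge2$. By \eqref{eq-qbound} and the triangle inequality in $t$,
\[
|q^{*m}|\le C^m\Psi(\rho)e^{-N|t|},\qquad m\ge2 .
\]
Thus $K^{\rm hi}=\sum_{m\ge1}q^{*m}/m!$ converges, and
\begin{equation}\label{eq-hi}
|K^{\rm hi}-q|\lesssim\Psi(\rho)e^{-N|t|}.
\end{equation}
Its symbols on $\Re z=c$ are $M_\ell-1$ for $\ell\ge n$, and $0$ for $\ell<n$.

\emph{Step 4: the low harmonics.}
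Fix $\ell<n$. By Stirling's formula,
\[
\frac{\Theta(\nu_\ell(b)+u)}{\Theta(\nu_\ell(a)+u)}=1+\frac{C_\ell}u+O(|u|^{-2})
\]
as $|\Im u|\to\infty$ in any vertical strip. The first order terms for $u$ and $-u$ cancel in \eqref{eq-factor}, so $M_\ell(z)-1=O(|z|^{-2})$ there. Consequently
\[
K_\ell(t)=\frac1{2\pi i}\int_{\Re z=c}e^{-zt}\big(M_\ell(z)-1\big)\,dz
\]
is continuous, and it is real because $M_\ell(\bar z)=\overline{M_\ell(z)}$. Move the contour to $\Re z=N$ if $t>0$, and to $\Re z=-N$ if $t<0$. This gives $K_\ell=\sum_\zeta R_{\ell,\zeta}+O(e^{-N|t|})$, where
\[
R_{\ell,\zeta}(t)=-\sgn(t)\,\chi_{\{(\zeta-c)t>0\}}\operatorname*{Res}_{z=\zeta}\big(e^{-zt}M_\ell(z)\big).
\]
These functions have the stated form, and direct integration gives the stated transforms. In particular $e^{ct}K_\ell$ is integrable, so $\widehat{K_\ell}=M_\ell-1$ on $\Re z=c$ by Fourier inversion.

Now put $K=K^{\rm hi}+\sum_{\ell<n}K_\ell\Pi_\ell$. Property (ii) follows from \eqref{eq-qbound}, \eqref{eq-hi} and Step 4. So does (i), because $\Phi(\rho)\to\infty$ and $\Psi(\rho)/\Phi(\rho)\to0$ as $\rho\to0$.
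\end{proof}

It remains to identify $K$ with the operator of Theorem \ref{thm-main}.

\begin{prop}\label{prop-ident}
Let $0<s<d-2\sigma$, and let $K$ be the kernel of Theorem \ref{thm-kernel} with $c=z_0$. If $g\in X:=L^1(|x|^{z_0}d\mu)$, then $\La^{-s/2}g$ converges absolutely a.e., and
\[
\Lb^{s/2}\La^{-s/2}g=g+K*g .
\]
\end{prop}

\begin{proof}
Note that $\sigma<z_0-s<d-s-\sigma$ and $\tau<z_0<d+s-\tau$, and that $m^{-s}_{a,\ell}(z-s)=1/m^s_{a,\ell}(z)$. Formula \eqref{eq-mellin} with $\ell=0$ gives
\[
\int\La^{-s/2}g\;|x|^{z_0-s}d\mu=\frac1{m^s_{a,0}(z_0)}\int g\,|x|^{z_0}d\mu
\]
for $0\le g\in\cD$. Since the kernel of $\La^{-s/2}$ is nonnegative, Tonelli's theorem extends this to all $g\ge0$. Let $\phi\in\cD$. Then $|\Lb^{s/2}\phi|\le C_\phi|x|^{-z_0}$ and $d-z_0=z_0-s$. Hence both sides of the identity to be proved,
\[
\int\La^{-s/2}g\;\overline{\Lb^{s/2}\phi}\,dx=\int(g+K*g)\,\overline\phi\,dx,
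\]
converge absolutely and are continuous in $g\in X$. We may therefore assume that $g\in\cD$. The function $m^s_{b,\ell}$ is real on $\Re z=z_0$, by \eqref{eq-factor}. By Plancherel's theorem and \eqref{eq-mellin}, both sides are equal to
\[
\sum_\ell\frac1{2\pi i}\int_{\Re z=z_0}M_\ell(z)\,\big\langle\Pi_\ell\widehat g(z),\Pi_\ell\widehat\phi(z-s)\big\rangle_{L^2(\mathbb S^{d-1})}\,dz .\qedhere
\]
\end{proof}

\section{Hardy inequalities and comparison of powers}

\subsection{A weighted Hardy inequality}
Condition $(H_\zeta)$ is a form of uniform expansivity for a weighted shift. The next lemma is modelled on the link between that notion and the approximate point spectrum \cite{EH}. Let $D=-\partial_t-\zeta$, so that $\widehat{DF}(z)=(z-\zeta)\widehat F(z)$.

\begin{lem}\label{lem-hardy}
For $w\in\cS_p$ and $\zeta\in\R$ the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $(H_\zeta)$ holds.
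\item $[F]_\infty\lesssim[DF]_1$ for all $F\in C^1(\R)$ with $[F]_\infty<\infty$.
\item $[F]_1\lesssim[DF]_1$ for all $F\in C_c^\infty(\R)$ with $\widehat F(\zeta)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $F$ by $e^{\zeta t}F$, we may take $D=-\partial_t$ and compute the brackets with $u_j$ in place of $W_j$. The constraint in (iii) becomes $\int F=0$.

Assume (i), and let $F_j=\sup_{[j,j+1]}|F|$. Then $F_j\le F_{j\pm n}+\int_{j-n}^{j+n+1}|F'|$ for both signs. Choosing the sign for which $4u_j\le u_{j\pm n}$, we get
\[
u_jF_j\le\tfrac14\big(u_{j-n}F_{j-n}+u_{j+n}F_{j+n}\big)+u_j\int_{j-n}^{j+n+1}|F'| .
\]
Taking $\ell^p$ norms gives $[F]_\infty\le\frac12[F]_\infty+C[F']_1$, which is (ii). Clearly (ii) implies (iii).

Assume (iii). By mollification it extends to compactly supported Lipschitz functions with integral zero. For $\epsilon>0$, $j\in\mathbb Z$ and an integer $n\ge2/\epsilon$, put
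\[
G(t)=\big(e^{\epsilon(n-|t-j|)}-1\big)_+,\qquad
F(t)=G(t)\exp\Big(\frac{2\pi i}{\|G\|_{L^1}}\int_{-\infty}^tG\Big).
\]
Then $\int F=0$ and $\|G\|_{L^\infty}\le\epsilon\|G\|_{L^1}$. Also $|G'|=\epsilon(G+1)$ on the support of $G$, and $G\ge1$ for $|t-j|\le n-1/\epsilon$. Hence
\[
|F'|\le9\epsilon G+\epsilon\chi_{\{n-1/\epsilon\le|t-j|\le n\}} .
\]
By (iii), $[G]_1\le C\epsilon[G]_1+C_\epsilon(u_{j-n}\vee u_{j+n})$. Fix $\epsilon$ with $C\epsilon\le1/2$. We obtain $(e^{\epsilon(n-1)}-1)u_j\lesssim u_{j-n}\vee u_{j+n}$, uniformly in $j$ and $n$. For large $n$ this is $(H_\zeta)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-test}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The value of $\alpha$ was found in Lemma \ref{lem-poles}. Put $\beta=d+s-\alpha$, so that $\alpha<z_0<\beta$ and $\alpha,\beta$ are consecutive points of $\cP$. Let $K$ be as in Proposition \ref{prop-ident}. By that proposition, (a) is equivalent to
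\begin{equation}\label{eq-K}
\|K*g\|_{L^p_w}\lesssim\|g\|_{L^p_w}
\end{equation}
for the same class of $g$.

\emph{Step 1: {\rm(b)} implies {\rm(a)}.}
Choose $\alpha<c_-<\theta_-\le\theta_+<c_+<\beta$. By \eqref{eq-decomp} with $N$ large,
\begin{equation}\label{eq-Kbound}
|K|\lesssim\Phi(\rho)\,\big(e^{-c_-t}\wedge e^{-c_+t}\big).
\end{equation}
Lemma \ref{lem-conv} now gives \eqref{eq-K} for all $g\in L^p_w$.

\emph{Step 2: {\rm(a)} implies {\rm(b)}.}
Let $r$ be as in Theorem \ref{thm-kernel}(i). Cover the cylinder by balls $B_i$ of radius $r/4$ whose doubles have bounded overlap. For bounded $g\ge0$, the sign and size of $K$ near the diagonal give
\[
\cI_{r/4}\,g\lesssim|K*(g\chi_{2B_i})|\qquad\text{on }B_i .
\]
Apply \eqref{eq-K} and take the $\ell^p$ norm in $i$. By monotone convergence, $\cI_{r/4}$ is bounded on $L^p_w$. Hence $w\in\cS_p$ by Lemma \ref{lem-Sp}.

Next choose $\ell$ such that $\alpha$, and therefore also $\beta$, is a pole of $M_\ell$. By \eqref{eq-decomp},
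\begin{align*}
K_\ell(t)&=e^{-\beta t}\big(P_{\ell,\beta}(t)+o(1)\big)\qquad(t\to+\infty),\\
K_\ell(t)&=e^{-\alpha t}\big(P_{\ell,\alpha}(t)+o(1)\big)\qquad(t\to-\infty).
\end{align*}
Take a harmonic $Y\ne0$ of degree $\ell$ and a nonzero $\eta\in C_c^\infty(0,1)$ with $\eta\geq0$. Applying \eqref{eq-K} to $g=\sum_j\gamma_j\eta(t-j)Y$ verifies the hypothesis of Lemma \ref{lem-index} for $h=K_\ell*\eta$. Both polynomials above are nonzero, so that lemma gives $\theta_+<\beta$ and $\theta_->\alpha$.

\emph{Step 3: the operator domain.}
Assume (b). Let $f\in\Dom(\La^{s/2})$ with $g=\La^{s/2}f\in L^p_w$. By Step 1, it suffices to prove that $\Lb^{s/2}f=g+K*g$ as distributions. This can be tested on one spherical harmonic at a time. So we may assume that $f=F(t)Y$ and $g=G(t)Y$, where $Y$ is normalized in $L^2(\mathbb S^{d-1})$ and $[G]_1<\infty$. Then $|K|*|g|$ is locally integrable on the cylinder, by \eqref{eq-Kbound} and Lemma \ref{lem-conv}(i).

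For real $\eta\in C_c^\infty(\R)$ put $f_\eta=\int\eta(y)e^{sy}f(e^{-y}\,\cdot)\,dy$. By scaling, $f_\eta\in\Dom(\La^{s/2})$ and $\La^{s/2}f_\eta=g_\eta:=(\eta*G)Y$. With $\phi=\eta(-\log|x|)|x|^{-d}Y\in\cD$ we have
\[
(\eta*G)(t)=\big\langle g(e^t\,\cdot),\phi\big\rangle_{L^2(\Rd)}=e^{-st}\big\langle f(e^t\,\cdot),\La^{s/2}\phi\big\rangle_{L^2(\Rd)} .
\]
The Cauchy--Schwarz inequality, applied to both expressions, gives $|\eta*G|\le Ce^{-z_0t-s|t|/2}$. Thus $g_\eta\in X$.

As $R\to\infty$, the integrals $\Gamma(s/2)^{-1}\int_0^Ry^{s/2-1}e^{-y\La}g_\eta\,dy$ converge a.e.\ to $\La^{-s/2}g_\eta$. They also converge to $f_\eta$ in $L^2$, because $0$ is not an eigenvalue of $\La$. Proposition \ref{prop-ident} and Fubini's theorem now yield
\[
\Lb^{s/2}f_\eta=g_\eta+K*g_\eta=\eta*(g+K*g),
\]
where $\eta$ acts by convolution in $t$. Let $\eta$ run through an approximate identity. Then $f_\eta\to f$ in $L^2$, and the claim follows.
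\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-test}]
Let $\Omega=(\sigma\vee\tau,\ d+s-(\sigma\vee\tau))$ if $s\notin2\N$, and $\Omega=\R$ if $s\in2\N$. We must show that \eqref{eq-main} holds on $\cD$ if and only if $[\theta_-,\theta_+]\subset\Omega$ and $(H_\zeta)$ holds for all $\zeta\in\cP$.

All $m^s_{a,\ell}$ and $m^s_{b,\ell}$ are holomorphic for $\Re z\in\Omega$. We shall use the following consequence of shifting contours.
\begin{itemize}
\item[$(*)$] If $\widehat h$ is holomorphic for $\Re z\in\Omega$ and decreases rapidly in each closed substrip of finite width, then $h$ is smooth and $h(t)=O(e^{-ct})$ for every $c\in\Omega$.
\end{itemize}
When $[\theta_-,\theta_+]\subset\Omega$, such an $h$ satisfies $[h]_\infty<\infty$ by \eqref{eq-young}, and Lemma \ref{lem-conv}(i) applies to convolution with $h$.

\emph{Step 1: sufficiency.}
Let $f\in\cD$ and $g=\La^{s/2}f$. Fix $c\in\Omega\setminus\cP$ and take the corresponding kernel $K$ from Theorem \ref{thm-kernel}. Comparing Mellin transforms on $\Re z=c$ by Lemma \ref{lem-mellin}, we find that $\Lb^{s/2}f=g+K*g$. Use \eqref{eq-decomp} with $N$ large. By Lemma \ref{lem-conv}, the kernel $K^\flat$ and the terms with $\zeta\notin\Omega$ act boundedly on $L^p_w$.

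Consider a term with $\zeta\in\Omega$. Its action on $g$ is a fixed linear combination of functions $F_m(t)Y$. Here $Y$ runs through an orthonormal basis of the harmonics of degree $\ell$,
\[
F_0(t)=\langle g(t,\cdot),Y\rangle,\qquad\widehat{F_m}(z)=(z-\zeta)^{-m}\widehat{F_0}(z),
\]
and $m\geq1$ is at most the order of the pole of $M_\ell$ at $\zeta$. Since $m^s_{b,\ell}$ is holomorphic at $\zeta$, the function $m^s_{a,\ell}$ vanishes there to order at least $m$. By \eqref{eq-mellin}, so does $\widehat{F_0}$. Thus $(*)$ applies to $F_m$, and $[F_m]_\infty<\infty$. As $DF_m=F_{m-1}$, repeated use of Lemma \ref{lem-hardy}(ii) and \eqref{eq-sandwich} gives
\[
\|F_mY\|_{L^p_w}\lesssim[F_m]_\infty\lesssim[F_0]_1\lesssim\|g\|_{L^p_w}.
\]
This proves \eqref{eq-main}.

\emph{Step 2: necessity of $[\theta_-,\theta_+]\subset\Omega$.}
From now on assume \eqref{eq-main} on $\cD$, and fix a nonzero $\eta\in C_c^\infty(0,1)$ with $\eta\ge0$. In this step only $s\notin2\N$ needs an argument. Let $h_a=\La^{s/2}(e^{st}\eta)$ and $h_b=\Lb^{s/2}(e^{st}\eta)$. For $f=e^{st}\sum_j\gamma_j\eta(t-j)$, scaling gives $\La^{s/2}f=\sum_j\gamma_jh_a(t-j)$, and likewise for $b$. By Lemma \ref{lem-mellin}, the assumption on the indices and \eqref{eq-young},
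\[
\|\Lb^{s/2}f\|_{L^p_w}\lesssim\|\La^{s/2}f\|_{L^p_w}\lesssim\|(W_j\gamma_j)\|_{\ell^p}.
\]
By Lemma \ref{lem-poles}, $\widehat{h_b}=m^s_{b,0}\,\widehat\eta$ has simple poles at $\tau$ and $d+s-\tau$. Moving the contour across them shows that $e^{\tau t}h_b$ has a nonzero limit at $-\infty$, and that $e^{(d+s-\tau)t}h_b$ has one at $+\infty$. Lemma \ref{lem-index} gives $\tau<\theta_-\le\theta_+<d+s-\tau$.

\emph{Step 3: necessity of $(H_\zeta)$.}
By Step 2, it suffices to consider a pole $\zeta\in\Omega$ of some $M_\ell$. Let $k\geq 0$ be the order of vanishing of $m^s_{b,\ell}$ at $\zeta$. Then $m^s_{a,\ell}$ vanishes there to order at least $k+1$. Its zeros are at most double by \eqref{eq-symbol}, so $k\in\{0,1\}$.

Let $F\in C_c^\infty(\R)$ with $\widehat F(\zeta)=0$. Then $F=D^kU$ for some $U\in C_c^\infty(\R)$. Take $f=e^{st}(\eta*U)Y$ with $Y\ne0$ of degree $\ell$. There are a constant $C_0\ne0$ and functions $h_1,h_2$ as in $(*)$, all independent of $F$, such that
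\[
m^s_{a,\ell}\,\widehat\eta=(z-\zeta)^{k+1}\widehat{h_1},\qquad
m^s_{b,\ell}\,\widehat\eta=C_0(z-\zeta)^k\,\widehat\eta+(z-\zeta)^{k+1}\widehat{h_2}.
\]
By \eqref{eq-mellin},
\[
\La^{s/2}f=(h_1*DF)Y,\qquad\Lb^{s/2}f=(C_0\,\eta*F+h_2*DF)Y .
\]
Hence \eqref{eq-main}, \eqref{eq-sandwich} and Lemma \ref{lem-conv}(i) give $[\eta*F]_1\lesssim[DF]_1$. Finally,
\[
\eta*F-\widehat\eta(\zeta)F=h_3*DF,\qquad h_3(t)=\chi_{(0,1)}(t)\int_t^1e^{\zeta(y-t)}\eta(y)\,dy .
\]
The function $h_3$ is bounded with compact support, and $\widehat\eta(\zeta)>0$. It follows that $[F]_1\lesssim[DF]_1$. By Lemma \ref{lem-hardy}, $(H_\zeta)$ holds.
\end{proof}

\end{document}
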